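\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Intermittency and the Cost of Fully Resolved
Turbulence Simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The work needed to resolve all fluctuations of an
intermittent flow is reconsidered. Yakhot and Sreenivasan estimated
it as $Re^{4}$ on a uniform mesh, and left open whether adaptivity
can lower it. It is proved here that, in a periodic box,
$Re^{3+\epsilon}$ operations per turnover time suffice for every
$\epsilon>0$, as long as the largest speed stays of the order of the
large-scale velocity. No scaling law or closure is assumed. The
computed field, with any prescribed number of its derivatives, is
uniformly within $Re^{-K}$ of an exact Navier-Stokes solution whose
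force is within $Re^{-K}$ of the given one, where $K$ is arbitrary.
The proof bounds the size of an adaptive mesh by the energy
dissipation, and shows that local time steps can be used in spite of
the nonlocal pressure.
\end{abstract}
\newpage

\section{Background}

The classical estimate of the cost of direct numerical simulation
(DNS) rests on the Kolmogorov length $\eta_K=LRe^{-3/4}$ [1],[2].
Here $Re=UL/\nu$, and $U$ and $L$ are the velocity and size of the
large eddies. A mesh of spacing $\eta_K$ has $Re^{9/4}$ points, and
the Courant condition calls for $Re^{3/4}$ steps per turnover time.
The work is therefore $Re^{3}$.

In an intermittent flow the dissipation scale fluctuates [3].
Sreenivasan [4], and Yakhot and Sreenivasan [5], drew the consequence
for simulations. A velocity difference of order $U$ is smoothed only
on the scale $\nu/U=L/Re$. A uniform mesh that captures such events
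has $Re^{3}$ points and needs $Re$ steps, so the work becomes
$Re^{4}$. Later computations found structure below $\eta_K$ [6],[7],
and the authors of [7] conjecture that the smallest scale does tend
to $L/Re$. Yakhot and Sreenivasan confined their estimate to uniform
meshes. They named two obstacles to doing better: the intense regions
would have to be tracked efficiently, and the rest of the flow would
have to be computed cheaply.

Subsequent work has mostly counted degrees of freedom. Adaptive
wavelet computations have measured the number of active modes over
finite ranges of $Re$, in two dimensions [8] and for the coherent part
of three-dimensional flows [9]. There are rigorous bounds on
determining modes [10] and on the length scales defined by moments of
the velocity gradient [11]. The results closest to ours are those of
Vasseur [12] and Yang [13], who follow the trajectories of a smoothed
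velocity. In units with $\nu=1$, Yang constructs a local scale
$s(x,t)$ such that the vorticity obeys
$|\nabla^{n}\omega|\le C_n s^{-n-2}$. Away from the initial time and
the walls, the set $\{s<r\}$ has space-time volume at most
$Cr^{4}\iint|\nabla u|^{2}$. These theorems describe a solution that
is already known, and do not bound the work of finding it.

An elementary count suggests what to expect. Let
$\eta=(\nu^{3}/{\cal E}_{loc})^{1/4}$ be the Kolmogorov length formed
with the local dissipation rate. Suppose that cells of size $\eta$
could be advanced with their own steps $\eta/U$, as in the method of
Berger and Oliger for hyperbolic equations [14]. The number of cell
updates would be
\begin{equation}
U\iint\eta^{-4}\,dx\,dt=\frac{U}{\nu^{3}}\iint{\cal E}_{loc}\,dx\,dt .
\label{count}
\end{equation}
This is linear in the dissipation, and so is unaffected by
intermittency.

Two things stand between (\ref{count}) and an algorithm. First, a
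small eddy is swept across many cells during its life. The mesh must
be trimmed behind it many times, and the errors made in trimming can
themselves trigger refinement. Second, the pressure carries the
fastest time scale of the flow to every point at once. A quiet region
is smooth in space but not in time, and cannot simply be given a long
step.

The purpose of this paper is to remove both difficulties and to prove
that (\ref{count}) is attained, up to an arbitrarily small power of
$Re$. We know of no earlier proof of any exponent below $4$ for a
fully resolved computation.

\section{Results for an Adaptive Mesh}

We set $L=U=1$, so that $\nu=1/Re$, and consider
\begin{equation}
\partial_t u+P\dv(u\otimes u)=\nu\Delta u+f,\qquad \dv u=0,
\label{NS}
\end{equation}
on the unit torus. Here $P$ is the projection on divergence-free
fields, Fourier modes are $e^{2\pi i\xi\cdot x}$, and $\|\cdot\|$ is
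the $L^2$ norm. An operation is an arithmetic operation, comparison,
elementary function or memory access on real numbers.

\medskip\noindent{\bf Theorem.} {\it Let $K\ge1$ be an integer and
$0<\epsilon<1$. There are a number $Re_0$ and a deterministic
algorithm with the following property. Let $Re\ge Re_0$, and let
$M,T\le Re$ be positive integers. Let $u_{in}(x)$ and $f(x)$ be
divergence-free trigonometric polynomials with wavenumbers
$|\xi|\le Re^{3/4}$, such that $|u_{in}|\le M$ and $|f|\le1$. The
algorithm computes a field $u$ on an interval $[0,t_*]$, $t_*\le T$,
for which the following statements hold.

(i) There is an exact solution $\tilde u$ of (\ref{NS}), with initial
value $u_{in}$ and a force $\tilde f(x,t)$, such that at all times
\begin{equation}
\|u-\tilde u\|_{C^K}+\|f-\tilde f\|_{C^K}\le Re^{-K}.
\label{acc}
\end{equation}

(ii) Either $t_*=T$, or $\max_x|\tilde u(x,t_*)|>M$.

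(iii) The number of operations is
\begin{equation}
W\le MT(1+{\cal E})\,Re^{3+\epsilon},\qquad
{\cal E}=\frac{\nu}{T}\int_0^{t_*}\|\nabla\tilde u\|^2dt .
\label{work}
\end{equation}
Afterwards, $u$ and its space derivatives up to order $K$ can be read
at any $(x,t)$, to within $Re^{-K}$, in $Re^{\epsilon}$ operations.}
\medskip

The energy balance gives ${\cal E}\le\|u_{in}\|^2/(2T)+2u_{rms}$,
where $u_{rms}^2=T^{-1}\int_0^{t_*}\|\tilde u\|^2dt$. Thus
${\cal E}=O(1)$ when $U$ is the typical velocity. The case $M=O(1)$ is
the one treated in [5]; for general $M$ that argument gives
$(MRe)^4$ per unit time. We measure accuracy by the residual force, as
in the a posteriori theory of [15]. The speed is monitored through
(ii) and is not assumed to be bounded, since recent preprints
construct smooth forces that make it infinite [16].

Throughout, $C$ is an absolute constant that may change from line to
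line. Five parameters are chosen, in this order:
\begin{itemize}
\item a threshold $\theta=Re^{-K'}$, where $K'$ is a large absolute
multiple of $K$;
\item a ratio of time steps $\Gamma=2^g$, with
$g=\lfloor\epsilon'\log_2Re\rfloor$, where $\epsilon'$ is a small
absolute multiple of $\epsilon$;
\item an integer $n$ with $\Gamma^{-n/2}\le\theta^4$;
\item a margin $\Lambda=2^\lambda$, with
$\lambda=\lfloor\kappa\log_2Re\rfloor$. Powers $\Lambda^c$ will occur
in which $c$ depends only on $n$ and $\epsilon'$. We take $\kappa>0$
so small that all of them are below $\Gamma^{1/2}$;
\item an integer $m$ with $\Lambda^{-m}\le\theta^4$.
\end{itemize}
The numbers $K',\epsilon',n,\kappa,m$ do not depend on $Re$. For
large $Re_0$, any constant depending on them, times a fixed power of
$\log Re$, is less than $\Lambda$. We write $\delta$ for a quantity
bounded by $Re^C\theta^4$ and call it {\it negligible}. Anything that
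decays faster than every power of $\Lambda$ is negligible.

{\bf a.\ Equations for the wavenumber bands.}
Take smooth real radial functions $\psi_j(\xi)$, built from elementary
functions, with $\sum_{j\ge0}\psi_j^2=1$. The support of $\psi_0$ is
in $|\xi|\le2$. For $j\ge1$, $\psi_j(\xi)=\psi(2^{-j}\xi)$ is supported
in $2^{j-1}\le|\xi|\le2^{j+1}$. The grid of {\it level} $j$ has
spacing $h_j=2^{-j}/\Lambda$ and scalar product
$h_j^3\sum\phi\cdot\phi'$. Let $\Pi_ju$ be the restriction to this
grid of $Pu$ filtered by $\psi_j$, and let $\Pi=(\Pi_j)_{j\ge0}$. The
grid sum of the square of a filtered field equals its integral.
Hence $\Pi^*\Pi=P$, and $\Pi\Pi^*$ is an orthogonal projection. This
is an oversampled form of the transform of Frazier and Jawerth [17].

Let $J$ be the least integer with $2^J\ge\Lambda^6M/\nu$. We compute
vector functions $v_j$ on the grids $j\le J$, set $v_j=0$ for $j>J$,
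and define
\[
u_j=\Pi_j^*v_j,\qquad b_j=u_0+\dots+u_j,\qquad u=b_J,\qquad
d_j=v_j-\Pi_ju .
\]
The equations to be solved are
\begin{equation}
\dot v_j=-A_jv_j-\Pi_j\dv(u\otimes u)+\Pi_jf-(B_j[b_j]+H_j)\,d_j .
\label{sys}
\end{equation}
The viscous operator $A_j$ has, for $j\ge1$, the symbol
$\nu4^ja(2^{-j}\xi)$. Here $a\ge1$ is smooth and radial, equals
$4\pi^2|\xi|^2$ for $1/2\le|\xi|\le2$, and equals $1$ for $|\xi|\ge4$.
The symbol of $A_0$ is $4\pi^2\nu\min(|\xi|^2,4)$. Thus
$A_j\Pi_j=-\nu\Pi_j\Delta$. Next, let $D_l$ be the centered difference
of order $2m$ in direction $l$. Its symbol is
$i\sigma(2\pi h_j\xi_l)/h_j$, where $\sigma(s)=s+O(s^{2m+1})$ is a real
odd trigonometric polynomial. We put
\[
B_j[b]\phi=\frac12\sum_{l=1}^3\big(b^{(l)}D_l\phi+D_l(b^{(l)}\phi)\big),
\qquad
\widehat H_j(\xi)=\frac{\Lambda M}{h_j}\sum_{l=1}^3\sin^{2m}(\pi h_j\xi_l).
\]
The advection $B_j[b]$ is skew-symmetric and the hyperviscosity $H_j$
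is nonnegative. The last term of (\ref{sys}) vanishes when $v=\Pi u$.
Its role is to make the errors of trimming travel with the fluid.

Choose $C_1$ so that $\sup|\Pi_j\phi|\le\frac12C_1\sup|\phi|$ for all
$j$ and $\phi$. The {\it unknowns} $X_a$ are the components of
$v_j/(2C_1M)$ at the nodes. Each has a position $p_a$ and a size
$\ell_a=2^{-j}$. Two of them are {\it $r$-close} if
$|p_a-p_b|\le r\max(\ell_a,\ell_b)$. In these unknowns (\ref{sys}) is a
polynomial system of degree two. By the variables of a term we mean
its factors together with the unknown in whose equation it stands.
The system has three properties.

(P1) In an equation of level $j$, the absolute values of the
coefficients sum to at most $\Lambda^CM2^j$. This follows from the
$L^1$ bounds on the kernels and from $\nu2^j\le2\Lambda^6M$.

(P2) Every term of such an equation, except the force, has a factor of
level at least $j-3$. This follows from the supports of the $\psi_j$.

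(P3) The terms whose variables are not pairwise $\Lambda$-close are
negligible in total, because the kernels of level $j$ decay faster than
any power of $2^j|x|$.

We delete the terms in (P3). Each remaining coefficient can be found
with negligible error in $\Lambda^C$ operations. Indeed, it is a
combination of kernel values and of integrals of products of at most
three kernels. Such an integral equals a sum over the finest of the
grids involved, in which only $\Lambda^C$ nodes matter. A kernel value
is a Fourier sum of $\Lambda^C$ terms if $2^j\le\Lambda^2$. Otherwise,
by Poisson summation, the trapezoidal rule with spacing
$2^j/\Lambda^2$ in $\xi$ gives it with negligible error for
$|x|\le C\Lambda2^{-j}$.

{\bf b.\ The mesh.}
The {\it rank} of level $j$ is $\lceil j/g\rceil$. The highest rank is
$Q=\lceil J/g\rceil\le C/\epsilon'$. Let $q_0$ be the least integer
with $\Gamma^{q_0-3}\ge Re^{3/4}$; then $q_0\le Q$. Put
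\[
\tau_q=\frac{1}{M\Gamma^{q+1}},\qquad \theta_q=4^q\theta,\qquad
R_q=10^{Q-q}\,\Gamma^{4-q}.
\]
Unknowns of rank $q$ are {\it live} in a region $\Omega_q$, and are held
at zero outside it. For $q\le q_0$, $\Omega_q$ is the whole torus, and
$\Omega_{Q+1}$ is empty. For $q_0<q\le Q$ the region is {\it reset} at
each multiple of $\tau_q$, with lower ranks first when times coincide.
At a reset, let $F_q$ be the set of nodes of rank at least $q-1$ where
$|v|>\theta_q$. We take
\[
\Omega_q=\{x:\ \dist(x,F_q)\le2R_q\},
\]
and set to zero the unknowns of rank $q$ outside it.

A {\it run} on $[0,t_*]$ is a piecewise $C^1$ function $v(t)$ that starts
from $\Pi u_{in}$, follows these rules, and has no other jumps. It must
satisfy $|X_a|\le1$, and obey (\ref{sys}) at every live unknown up to a
negligible defect. In a run, $|b_j|\le\Lambda M$. Section 3 constructs
a run. The rest of the present section applies to any run.

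We first show that
\begin{equation}
\Omega_{q+1}\subset\Omega_q,\qquad
|\mbox{right side of (\ref{sys})}|\le Re^C\theta\
\mbox{ at unknowns held at zero.}
\label{nest}
\end{equation}
There is nothing to prove for $q\le q_0$. For $q>q_0$ we use downward
induction on $q$. Consider a step of rank $q$ that begins at $t_0$, and
a time $t\in(t_0,t_0+\tau_q]$. Let $V$ be the union of $F_q$ and of all
the regions $\Omega_{q+1}$ in force during $[t_0,t)$. By induction, all
unknowns of rank above $q$ vanish outside $V$ during this time.

For $0\le l\le n$, let $y_l$ be the supremum of $|v|$ over $[t_0,t)$ and
over the nodes of levels $(q-2)g+3l<j\le qg$ whose distance from $V$
exceeds $l\Lambda\Gamma^{2-q}$. A node counted in $y_{l+1}$ starts with
$|v|\le\theta_q$, does not jump, and is not forced. By (P2) and (P3),
each term in its equation has a factor that is zero or is counted in
$y_l$. By (P1) the right side of that equation is at most
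$\Lambda^CM\Gamma^qy_l+\delta$. Therefore
\[
y_{l+1}\le\theta_q+\Gamma^{-1/2}y_l+\delta .
\]
Since $y_0\le CM$, we get $y_n\le2\theta_q<\theta_{q+1}$.

Also $3n+3\le g$. So if rank $q+1$ is reset at time $t$, the new
$F_{q+1}$ lies within $n\Lambda\Gamma^{2-q}\le R_{q+1}$ of $V$. At
$t_0$ itself, $F_{q+1}\subset F_q$. Each of the $\Gamma$ resets in the
step thus extends $V$ by at most $3R_{q+1}$. Since
$3\Gamma R_{q+1}<R_q$, the set $V$ stays within $R_q$ of $F_q$. This
proves the inclusion. A node of rank $q$ outside $\Omega_q$ is farther
than $R_q$ from $V$. Its right side is then at most
$\Lambda^CM\Gamma^qy_n+\delta$, which completes the proof of
(\ref{nest}).

One feature of the rules is used repeatedly. Any sum of the $X_a^2$ with
nonnegative weights can only decrease at a reset. Its time derivative
may be calculated from (\ref{sys}) at all nodes, since $X_a=0$ wherever
the equation is not imposed. Trimming therefore adds no error term to
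an energy inequality.

{\bf c.\ Accuracy of a run.}
We begin with the highest levels. Write
$u\otimes u=\sum_i(u_i\otimes b_i+b_{i-1}\otimes u_i)$, with
$b_{-1}=0$. Only the terms with $i\ge j-3$ contribute at level $j$. The
second and fourth terms on the right of (\ref{sys}) thus have norm at
most $\Lambda^3M2^j\max_{i\ge j-3}\|v_i\|$. For $j\ge J-\lambda$ the
force and the initial value vanish, and
$A_j\ge\nu4^j\ge\Lambda^5M2^j$. The energy inequality for $v_j$ gives
\[
\sup_t\|v_j\|\le\Lambda^{-2}\max_{i\ge j-3}\,\sup_t\|v_i\|+\delta .
\]
After $m$ iterations, $\|v_j\|$ is negligible for $j\ge J-3$. Hence
(\ref{sys}) holds with negligible defect for $j>J$ too; both sides
vanish for $j>J+3$.

Let ${\cal L}$ act on level $j$ as $A_j+B_j[b_j]+H_j$. We have found
that
\begin{equation}
\dot v=\Pi\big(\nu\Delta u-\dv(u\otimes u)+f\big)-{\cal L}d+e,
\qquad\int\|e\|\,dt\le Re^C\theta .
\label{full}
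\end{equation}
Here $e$ is a measure in time. It contains the defects, the terms in
(\ref{nest}), and the jumps, of which there are at most $Re^C$, each of
size at most $\theta_Q$.

Apply $1-\Pi\Pi^*$ to (\ref{full}) and multiply by $d=(1-\Pi\Pi^*)v$.
Since $\langle{\cal L}d,d\rangle\ge0$ and $d(0)=0$, we obtain
\begin{equation}
\|d(t)\|\le Re^C\theta .
\label{d}
\end{equation}
The same bound holds for $\sup|d|$, because $h_{J+1}\ge Re^{-C}$. Now
define
\[
\tilde u(t)=u_{in}+\int_0^t\big(\nu\Delta u-P\dv(u\otimes u)+f\big)dt' .
\]
Applying $\Pi^*$ to (\ref{full}) gives
$u-\tilde u=\int_0^t\Pi^*(e-{\cal L}d)\,dt'$, whose norm is at most
$Re^C\theta$. The field $\tilde u$ solves (\ref{NS}) exactly with the
force
\[
\tilde f=f+\nu\Delta(u-\tilde u)
-P\dv(u\otimes u-\tilde u\otimes\tilde u).
\]
All wavenumbers present are below $Re^C$. The left side of (\ref{acc})
is therefore at most $Re^{CK}\theta$, and (i) follows from the choice of
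$K'$.

{\bf d.\ Local energy of the small scales.}
Fix $k$ with $2^k\ge16Re^{3/4}$ and $k_1=k+\lambda\le J$. The levels
$j\ge k$ start from zero and are not forced. Put $\rho=\Lambda2^{-k}$
and
\[
w(y)=\Big(\sum_\beta e^{2\beta\cdot y}\Big)^{-1},
\]
where $\beta$ runs over the six vectors of length $1/\rho$ along the
axes. Then $w(y)\le e^{-|y|/\rho}$ and $|\nabla w|\le2w/\rho$. Extend
all fields periodically, and define
\[
\langle\phi,\phi'\rangle_x
=h_j^3\sum_{y\in h_j\mathbb{Z}^3}w(y-x)\,\phi(y)\cdot\phi'(y),
\]
with norm $\|\cdot\|_x$. For functions of a continuous variable the sum
is replaced by an integral over $\mathbb{R}^3$. The local energy and its
dissipation are
\[
E(x,t)=\sum_{j=k}^J\mu_j^2\|v_j\|_x^2,\qquad
{\cal D}(x,t)=\sum_{j=k}^J4^j\mu_j^2\|v_j\|_x^2,\qquad
\mu_j=\min\big(1,2^{m(j-k_1)}\big).
\]
Let $z=u-b_{k_1}$, let ${\cal B}$ be the ball of radius $2\Lambda\rho$
about $x$, and put
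\[
\alpha(x,t)=\max_{k-4\le l\le k_1}\,\sup_{\cal B}|b_l-b_k(x,t)|
+2^k\|z\|_{L^3({\cal B})}.
\]
We shall prove that
\begin{equation}
(\partial_t+b_k\cdot\nabla_x)E
\le\Big(-\frac{\nu4^k}{2}+\frac{\Lambda^7\alpha^2}{\nu}\Big)E+\delta .
\label{local}
\end{equation}
The use of a smoothed velocity as the drift is taken from [12].

All fields are bounded by $Re^C$. With negligible error we may therefore
discard points with $|y-x|>\Lambda\rho$, and cut off at distance $\rho$
any kernel of level at least $k-4$. Over the distance $\rho$ the weight
changes by a bounded factor. By the Schur test, these kernels and the
difference operators obey their usual $L^2$ bounds in $\|\cdot\|_x$, up
to a factor $C$ and an error $\delta$.

{\it Viscosity.} Conjugating the truncated kernel of $A_j$ by $w^{1/2}$
multiplies it by $1+O(|y-y'|/\rho)$. This changes the operator by at
most $C\nu4^j/\Lambda$ in norm. Since $A_j\ge\nu4^j$,
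\begin{equation}
\langle A_jv_j,v_j\rangle_x\ge\tfrac12\nu4^j\|v_j\|_x^2-\delta .
\label{visc}
\end{equation}

{\it Sweeping.} For a constant vector $\bar b$ with
$|\bar b|\le\Lambda M$, let $S=B_j[\bar b]+H_j$. We claim that
\begin{equation}
\langle Sv_j,v_j\rangle_x
\ge\tfrac12\bar b\cdot\nabla_x\|v_j\|_x^2-\delta .
\label{sweep}
\end{equation}
We use exponential conjugation, as in Davies' method for heat kernels
[18]. Measure $y$ from $x$ and set
$\phi_\beta=e^{\beta\cdot y}wv_j$, which is square summable. By the
definition of $w$,
\[
\langle Sv_j,v_j\rangle_x=\sum_\beta
\langle e^{-\beta\cdot y}Se^{\beta\cdot y}\phi_\beta,\phi_\beta\rangle,
\qquad
\tfrac12\nabla_x\|v_j\|_x^2=\sum_\beta\beta\,\|\phi_\beta\|^2,
\]
with unweighted products on $h_j\mathbb{Z}^3$ on the right. Put
$s_l=2\pi h_j\xi_l\in[-\pi,\pi]$ and $\omega_l=h_j\beta_l$, so that
$|\omega_l|\le\Lambda^{-2}$. The conjugated operator has the symbol
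\[
\frac1{h_j}\sum_l\Big[i\bar b^{(l)}\sigma(s_l-i\omega_l)
+\Lambda M\sin^{2m}\frac{s_l-i\omega_l}{2}\Big].
\]
Integrate the derivative of each bracket from $s_l$ to $s_l-i\omega_l$,
and use $\sigma'(s)=1+O(|s|^{2m})$. The real part of the bracket is at
least
\[
\bar b^{(l)}\omega_l+\Lambda M\big[(s_l/\pi)^{2m}
-C_m|\omega_l|(|s_l|+|\omega_l|)^{2m-1}\big]
\ge\bar b^{(l)}\omega_l-C_m'\Lambda M\omega_l^{2m},
\]
by Young's inequality. The real part of the symbol is thus at least
$\bar b\cdot\beta-\delta$, which proves (\ref{sweep}).

{\it Separation of the nonlinear terms.} At the point $(x,t)$ choose
$\bar b=b_k(x,t)$, and set $a_i=b_{\min(i,k_1)}-\bar b$. A telescoping
sum gives
\[
\dv(u\otimes u)=\bar b\cdot\nabla u
+\dv\sum_i(u_i\otimes a_i+a_{i-1}\otimes u_i)+\dv(z\otimes z).
\]
On the support of $\psi_j$ we have $h_j|\xi|\le2/\Lambda$, so that
$\Pi_j(\bar b\cdot\nabla u)-S\Pi_ju$ is negligible. For $j\ge k$,
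equation (\ref{sys}) becomes
\begin{equation}
\dot v_j+(A_j+S)v_j=-{\cal N}_j-B_j[b_j-b_{\min(j,k_1)}]d_j
-\Pi_j\dv(z\otimes z)+\delta,
\label{split}
\end{equation}
where
\[
{\cal N}_j=\Pi_j\dv\sum_{i\ge j-3}(u_i\otimes a_i+a_{i-1}\otimes u_i)
+B_j[a_j]d_j .
\]
We take the weighted product of (\ref{split}) with $\mu_j^2v_j$ and sum
over $j$.

Since $d_j$ involves only $v_{j-1},v_j,v_{j+1}$,
\[
\|{\cal N}_j\|_x\le\Lambda^22^j\alpha\max_{i\ge j-3}\|v_i\|_x+\delta .
\]
For $i\ge j-3$ we have $\mu_j\le8^m\mu_i$, and $\mu_i$ is negligible for
$i<k$. So the terms ${\cal N}_j$ contribute at most
$\Lambda^3\alpha(E{\cal D})^{1/2}+\delta$. The next term of
(\ref{split}) contains $d_j$ multiplied by fields $u_i$ with $i>k_1$. By
(\ref{d}) it contributes at most $Re^C\theta E+\delta$.

{\it The cubic term.} The contribution of $z\otimes z$ is
\[
I=\int_{\mathbb{R}^3}\nabla\chi:z\otimes z\,dy,\qquad
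\chi=\sum_{j\ge k}\mu_j^2\,\Pi_j^*(wv_j),
\]
where $w=w(y-x)$ and $\Pi_j^*$ acts by its kernel on $\mathbb{R}^3$. We
have
\[
\chi-wz=\sum_{k\le j\le k_1}\mu_j^2\,\Pi_j^*(wv_j)
+\sum_{j>k_1}\big(\Pi_j^*(wv_j)-w\,\Pi_j^*v_j\big).
\]
In the first sum a gradient costs a factor $C2^j\le C\Lambda2^k$. In the
second it costs only $C/\rho$, because the kernel is multiplied by
$w(y')-w(y)=O(w(y)|y-y'|/\rho)$. Apart from a remainder negligible in
$L^1$, it follows that $|\nabla(\chi-wz)|\le wG$, where
$\|G\|_x\le CJ\Lambda2^kE^{1/2}$. For the part $wz$, incompressibility
gives
\[
\Big|\int\nabla(wz):z\otimes z\Big|
=\frac12\Big|\int(z\cdot\nabla w)|z|^2\Big|
\le\frac1\rho\,\|z\|_x\,\big\||z|^2\big\|_x .
\]
Hence $|I|\le\Lambda^22^kE^{1/2}\||z|^2\|_x+\delta$. By the H\"older
and Sobolev inequalities,
\[
\big\||z|^2\big\|_x\le\|z\|_{L^3({\cal B})}\|w^{1/2}z\|_{L^6}+\delta
\le CJ\|z\|_{L^3({\cal B})}{\cal D}^{1/2}+\delta .
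\]
Thus $|I|\le\Lambda^3\alpha(E{\cal D})^{1/2}+\delta$.

Together with (\ref{visc}) and (\ref{sweep}), these bounds yield
\[
\tfrac12(\partial_t+b_k\cdot\nabla_x)E\le-\tfrac12\nu{\cal D}
+2\Lambda^3\alpha(E{\cal D})^{1/2}+Re^C\theta E+\delta .
\]
The second term on the right is at most
$\nu{\cal D}/8+8\Lambda^6\alpha^2E/\nu$, and the third is at most
$\nu{\cal D}/8$. Since ${\cal D}\ge4^kE$, we arrive at (\ref{local}).

{\bf e.\ The volume occupied by the small scales.}
The growth rate in (\ref{local}) is controlled by the dissipation:
\begin{equation}
\int\alpha^2dx\le\Lambda^C4^{-k}\big(1+\|\nabla u\|^2\big).
\label{alpha}
\end{equation}
To see this, note that $u_i=\Pi_i^*\Pi_iu+\Pi_i^*d_i$, so that
$\|\nabla u_i\|\le C(1+\|\nabla u\|)$ by (\ref{d}). Let
$R=2\Lambda^22^{-k}$ be the radius of ${\cal B}$. On this ball,
\[
|b_l-b_k(x)|\le R\sup_{\cal B}|\nabla b_l|+|b_l(x)-b_k(x)| .
\]
The last term has $L^2$ norm at most $C2^{-k}\|\nabla(b_l-b_k)\|$. For
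the other parts of $\alpha$, use the Sobolev inequalities
\[
\sup_{\cal B}|\phi|^2\le C\sum_{i=0}^2R^{2i-3}\int_{\cal B}|\nabla^i\phi|^2,
\qquad
\|z\|^2_{L^3({\cal B})}\le CR\int_{\cal B}\big(|\nabla z|^2+R^{-2}|z|^2\big),
\]
with $\phi=\nabla b_l$, and integrate over the center $x$. The
wavenumbers of $b_l$ are below $2\Lambda2^k$ and those of $z$ are above
$2^k$. This gives (\ref{alpha}).

We need the volume where $E$ exceeds a very small threshold. For this we
use a logarithmic functional, in the spirit of Crippa and De Lellis
[19]:
\[
\Phi=\log(1+E/\theta^3),\qquad\Psi_k(t)=\int\Phi\,dx .
\]
Since $\Phi\le CK'\log Re$, we have
$E/(E+\theta^3)=1-e^{-\Phi}\ge2\Phi/\Lambda$. Divide (\ref{local}) by
$E+\theta^3$ and integrate over the torus. The drift term disappears
because $\dv b_k=0$, and $\delta/\theta^3\le Re^C\theta$. The result is
\[
\dot\Psi_k\le-\gamma\Psi_k
+\frac{\Lambda^C}{\nu4^k}\big(1+\|\nabla u\|^2\big),\qquad
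\gamma=\frac{\nu4^k}{\Lambda}.
\]
Moreover $\Psi_k(0)=0$, and $\Psi_k$ does not increase at resets.

Let $\tau\le1/\gamma$. We integrate this inequality and sum over the
multiples $t$ of $\tau$ in $[0,t_*]$, using
$\sum_{t\ge t'}e^{-\gamma(t-t')}\le2/(\gamma\tau)$. By (\ref{acc}) we
may replace $u$ by $\tilde u$, and we obtain
\begin{equation}
\sum_t\Psi_k(t-)\le\frac{\Lambda^C}{\tau}\,
\frac{T(1+{\cal E})}{\nu^3\,2^{4k}} .
\label{volume}
\end{equation}
This is the counterpart for the computed field of the estimate in [13].
It holds down to the amplitudes at which the mesh is trimmed, with all
trimming errors included.

\section{Implications for Time Integration}

We now construct a run. The difficulty is that a quiet region is
driven by a few rapidly varying large-scale unknowns, and acts back on
them. We express its response through iterated integrals of those
unknowns, as in the expansions of Chen and Fliess [20]. Many quiet cells
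share the same integrals. Their combined effect can therefore be summed
once per long step, much as distant sources are combined in the fast
multipole method [21].

{\bf a.\ The recursive step.}
Add a variable $X_0\equiv1$ of size $1$. The systems to be considered
then have the form
\begin{equation}
\dot X_a=\sum_{b,b'}c_{abb'}X_bX_{b'} .
\label{quad}
\end{equation}
Every variable has a position and a dyadic size, and hence a rank. We
call $\sum_{b,b'}|c_{abb'}|$ its {\it rate}. The system has {\it range}
$r$ if the variables of each term are pairwise $r$-close, and each
dyadic cube of side $\ell$ holds at most $r$ variables of size $\ell$.
The system of Section 2a has range $\Lambda^4$. By (P1), its unknowns of
rank at most $q$ have rates at most $1/\tau_q$.

For $q_0\le q\le Q+1$ we define a procedure ${\cal A}_q$ that advances
time from a multiple $t_0$ of $\tau_q$ to the next one. Its input is a
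system (\ref{quad}) of some range $r=r_q\ge\Lambda^4$. The variables of
rank at least $q$ are the original unknowns, and the terms that involve
them are the original terms. The variables of lower rank may include
auxiliary ones. Their rates are at most $1/(\Gamma\tau_q)$, and the
terms that involve only these variables are stored in a list. The whole
algorithm consists of $T/\tau_{q_0}$ calls of ${\cal A}_{q_0}$ on the
system of Section 2a. A call has four stages.

{\it 1. Check and reset.} If a variable of rank below $q$, other than
$X_0$, exceeds $1/2$ in absolute value, stop the algorithm with
$t_*=t_0$. Otherwise, if $q_0<q\le Q$, reset $\Omega_q$. Add to the list
the terms among live variables whose highest rank is $q$.

{\it 2. Eliminate.} Call a variable of rank below $q$ {\it awake} if it
is $X_0$ or if
\[
\dist(p_a,\Omega_q)\le2nr\ell_a ,
\]
and {\it asleep} otherwise. By (\ref{nest}), every unknown of rank at
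least $q$ that is live during this step lies in $\Omega_q$. It shares no
term with a sleeping variable.

Write the equations of the sleeping variables as $\dot Y={\cal F}(X,Y)$,
where $X$ stands for the awake ones. Carry out $n$ Picard iterations
symbolically:
\[
Y^{(0)}=Y(t_0)X_0,\qquad
Y^{(l+1)}=Y(t_0)X_0+\int_{t_0}^t{\cal F}(X,Y^{(l)})\,dt' .
\]
Each $Y_a^{(l)}$ is a linear combination of {\it integrals} of depth at
most $l$. An integral of depth zero is an awake variable. The others are
formed by the rule
\begin{equation}
\dot Z=\frac{Z'Z''}{4\tau_q},\qquad Z(t_0)=0,
\label{aux}
\end{equation}
from two integrals $Z',Z''$ of smaller depth. The absolute values of the
coefficients of $Y_a^{(l)}$ sum to at most $1$. Indeed, if this holds
for $l$, the sum for $l+1$ is at most $1/2+4/\Gamma$.

Now form the {\it reduced system}. Remove the sleeping variables. Add the
integrals that occur as auxiliary variables with the equations
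(\ref{aux}), keeping one copy of each. In the equations of the awake
variables replace $Y$ by $Y^{(n)}$, and collect equal terms. The
substitution is linear, so the system is again of the form (\ref{quad}).
No rate has increased, and the new variables have rate $1/(4\tau_q)$.
Part b assigns their positions and sizes, all of rank below $q$, and
bounds the new range. The reduced system is thus a valid input for
${\cal A}_{q+1}$.

{\it 3. Advance.} If $q\le Q$, call ${\cal A}_{q+1}$ on the reduced
system $\Gamma$ times. If $q=Q+1$, only $X_0$ is awake. The integrals
are then explicit monomials in $t-t_0$.

{\it 4. Restore.} During the step the sleeping variables are defined to
be $Y^{(n)}(t)$. Store these formulas, evaluate them at $t_0+\tau_q$, and
return to the input system.

{\bf b.\ Range of the reduced system.}
Call the awake variables from which an integral is built its {\it
letters}. Let $b\ne0$ be a letter that occurs in $Y_a^{(l)}$, $l\le n$.
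There is a chain from $a$ to $b$ with at most $n$ links, in which
neighbors are $r$-close and all members except $b$ are asleep. Let $\ell$
be the largest size in the chain. Every member is within $nr\ell$ of
$p_b$. If $\ell\ge2\ell_b$, a sleeping member of size $\ell$ would be
within
\[
nr\ell+2nr\ell_b\le2nr\ell
\]
of $\Omega_q$, which is impossible. Hence $\ell=\ell_b$, and
\begin{equation}
\ell_b\ge\ell_a,\qquad|p_a-p_b|\le nr\ell_b .
\label{letters}
\end{equation}
This also holds for the letter $X_0$.

By (\ref{letters}), at most $C(nr)^3r(J+1)\le r^5$ letters can occur for
a given $a$. They form at most $(2r^5)^{2^n}$ integrals of depth at most
$n$. Any two of these letters are $2nr$-close.

Give each integral the position and size of one of its smallest letters.
Its other letters are no smaller than that one and are $2nr$-close to it.
The same count then bounds the number of integrals attached to any one
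awake variable. The variables in (\ref{aux}) are pairwise $2nr$-close. By
(\ref{letters}), the substitution of $Y^{(n)}$ turns $r$-close pairs into
$(2n+1)r$-close pairs. The reduced system therefore has range
$r_{q+1}=r_q^{c(n)}$.

There are at most $Q+2$ nested calls. So all ranges are bounded by a
power $\Lambda^c$, with $c$ depending only on $n$ and $\epsilon'$. This
is the reason for choosing $\Lambda$ after $n$ and $\Gamma$.

{\bf c.\ The output is a run.}
We argue by induction over the shortest time steps. All bounds below use
only the past. The inclusion (\ref{nest}) at a reset also uses only the
past, so it is available when stage 2 needs it.

At any moment, each variable other than $X_0$ is held at zero, or is one
of the monomials of stage 3, or is asleep in an unfinished call. The
monomials are bounded by $1$, and the coefficients of each $Y_a^{(n)}$
have absolute sum at most $1$. Passing outward through the calls, we
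find that all variables are bounded by $1$.

Suppose that the reduced system of ${\cal A}_q$ is satisfied with defect
at most $e_{q+1}$; here $e_{Q+2}=0$. Then $Y^{(l)}(t_0)=Y(t_0)$ and
\[
|\dot Y^{(l+1)}-{\cal F}(X,Y^{(l)})|\le e_{q+1}.
\]
For arguments bounded by $1$, ${\cal F}$ has Lipschitz constant at most
$2/(\Gamma\tau_q)$ in the maximum norm. The differences
$\Delta_l=\sup|Y^{(l)}-Y^{(l-1)}|$ therefore obey
\[
\Delta_1\le2,\qquad\Delta_{l+1}\le\frac2\Gamma\Delta_l+2\tau_qe_{q+1}.
\]
The defect of $Y^{(n)}$ in its own equation is at most
$e_{q+1}+2\Delta_n/(\Gamma\tau_q)$. The other variables keep the defect
$e_{q+1}$. The input system is thus satisfied with defect
\[
e_q\le2e_{q+1}+\frac2{\tau_q}\Big(\frac2\Gamma\Big)^n .
\]
Since $(2/\Gamma)^n\le\theta^4$ and $1/\tau_q\le Re^C$, every $e_q$ is
negligible. The output is a run, and Section 2c gives (i).

By (\ref{aux}), an auxiliary variable never exceeds $1/4+\delta$. Only an
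original unknown can stop the algorithm. In that case $|v_j|>C_1M$ at
some node. By (\ref{d}) and the choice of $C_1$,
$\sup|u|\ge2M-Re^C\theta$. With (\ref{acc}), this proves (ii).

\section{Dynamic Constraint on the Computational Work}

For a step of rank $q$ that begins at time $t$, let $N_q(t)$ be one plus
the number of dyadic cubes of side $\Gamma^{-q}$ that meet $\Omega_q$.
For each larger side, no more cubes than this meet $\Omega_q$. In the
reduced system, every live variable of rank at most $q$, except $X_0$ and
the integrals attached to it, lies within $2nr_q$ of its own sizes from
$\Omega_q$. There are thus at most $\Lambda^cN_q$ such variables. Assign
each term to one of its smallest variables. By the definition of range,
each variable receives at most $\Lambda^c$ terms.

Consider a call of ${\cal A}_q$, without its inner calls. It processes
the variables of rank below $q$ that it receives, and the live unknowns
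of rank $q$. To find $F_q$, it also scans the live unknowns of rank at
least $q$ left by the steps that have just ended. Each point of $F_q$
marks at most $\Gamma^C$ variables as live or awake. By Sections 2a and
3b, generating, expanding or substituting a term takes $\Lambda^c$
operations. Keeping the lists sorted adds a logarithmic factor.

The variables belonging to a given step are handled in its own call, in
its $\Gamma$ inner calls, and in at most $Q$ scans at its end. The
initial values and the forces $\Pi_jf$ are found by fast Fourier
transforms, at a cost below $\Gamma^CN_{q_0}$. Therefore
\begin{equation}
W\le\Gamma^C\sum_{q=q_0}^{Q+1}\ \sum_tN_q(t),
\label{sum}
\end{equation}
where $t$ runs over the multiples of $\tau_q$ at which a step begins.

For $q=q_0$ the mesh is uniform, and the inner sum is at most
$CMT\Gamma^{4q_0+1}\le\Gamma^CMTRe^3$. The ones added in the definition
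of $N_q$ contribute at most
$CT/\tau_{Q+1}\le\Gamma^CM^2TRe\le\Gamma^CMTRe^2$. This accounts for
$q=Q+1$.

For $q_0<q\le Q$, apply Section 2e with $k=(q-2)g-\lambda$ and
$\tau=\tau_q$. The conditions $2^k\ge16Re^{3/4}$, $k_1\le J$ and
$\gamma\tau\le1$ follow from the definitions of $q_0$, $Q$ and $J$. A
node of $F_q$ has level $j>k_1$ and $|v_j|>\theta$. Just before the
reset, at every $x$ within distance $\rho$ of it,
\[
E(x)\ge\frac{h_j^3\theta^2}{6e^2}\ge\theta^3 .
\]
So the $\rho$-neighborhood of $F_q$ has volume at most
$\Psi_k(t-)/\log2$. Since $R_q/\rho\le\Gamma^2$, a covering by balls shows
that the $3R_q$-neighborhood has volume at most $C\Gamma^6\Psi_k(t-)$.
It contains all the cubes counted in $N_q$. By (\ref{volume}),
\[
\sum_t\big(N_q(t)-1\big)
\le\Gamma^C\cdot\Gamma^{3q}\cdot M\Gamma^{q}\cdot
\frac{T(1+{\cal E})}{\nu^3\Gamma^{4q}}
=\Gamma^CMT(1+{\cal E})Re^3 .
\]
The powers of $\Gamma^q$ cancel. Every range of scales below $\eta_K$
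thus obeys the same bound as the Kolmogorov mesh itself. The exponent
$C$ is absolute, so (\ref{sum}) gives (\ref{work}) when $\epsilon'$ is
small enough.

Finally, $u(x,t)$ and its derivatives up to order $K$ depend, to within
$Re^{-K}$, on $\Lambda^C$ unknowns. Each of these is zero, or is given by
a stored formula in at most $\Lambda^c$ variables of the next inner call.
After at most $Q+2$ substitutions only explicit monomials remain. The
evaluation takes at most $\Gamma\le Re^\epsilon$ operations. This
completes the proof of the Theorem.

\section{Conclusions}

Intermittency may reduce the smallest scale of a flow from $LRe^{-3/4}$
to $L/Re$. We have shown that it need not raise the exponent of the
computational work. As long as the largest speed is of order $U$, all
fluctuations can be resolved in $Re^{3+\epsilon}$ operations per turnover
time, in place of the $Re^4$ of [4],[5]. If the largest speed is $MU$,
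the bound grows in proportion to $M$, whereas the uniform-mesh estimate
grows as $M^4$. The scaling exponents of the structure functions do not
enter.

The standard of resolution proposed in [5] is that structure functions of
all orders be captured down to their analytic range. The present scheme
meets it. By (\ref{acc}) and Minkowski's inequality, the $L^p$ norms of
the increments of $u$ and $\tilde u$ over a distance $r$ differ by at
most $CrRe^{-K}$. This holds for every $r$ and every $1\le p\le\infty$,
at a cost that is independent of $p$.

The result has several limits. The accuracy is of the backward kind: $u$
follows an exact solution with a very slightly different force. In a
chaotic flow that solution may separate from the one with the original
force, and we make no claim about their distance at long times. The
threshold $Re_0$ given by the proof is very large, so the Theorem concerns
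the exponent and does not supply a practical code. No computations have
been performed. Walls and rounding errors are not treated.

We have also not proved that the exponent $3$ is the least possible. Our
time steps are set by sweeping past a fixed grid. A mesh moving with the
fluid might use the local viscous time instead, which in Kolmogorov's
phenomenology gives $Re^{11/4}$. Whether this can be reached for an
intermittent flow at the accuracy (\ref{acc}) is left open.\\

\noindent{\bf References}
\begin{enumerate}
\item A.N. Kolmogorov, Dokl.\ Akad.\ Nauk SSSR {\bf 30}, 301 (1941)
\item L.D. Landau and E.M. Lifshitz, {\it Fluid Mechanics},
Addison-Wesley, Reading, MA (1959)
\item G. Paladin and A. Vulpiani, Phys.\ Rev.\ A {\bf 35}, 1971 (1987)
\item K.R. Sreenivasan, Flow, Turbulence and Combustion {\bf 72}, 115
(2004)
\item V. Yakhot and K.R. Sreenivasan, ``Anomalous scaling of structure
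functions and dynamic constraints on turbulence simulations'',
arXiv:nlin/0506038 (2005)
\item J. Schumacher, ``Sub-Kolmogorov-scale fluctuations in fluid
turbulence'', arXiv:0710.4100 (2007)
\item D. Buaria, A. Pumir, E. Bodenschatz and P.K. Yeung, New J.\ Phys.\
{\bf 21}, 043004 (2019); see also D. Buaria and A. Pumir,
arXiv:2202.01364 (2022)
\item N.K.-R. Kevlahan, J. Alam and O.V. Vasilyev, J.\ Fluid Mech.\
{\bf 570}, 217 (2007)
\item A. Nejadmalayeri, A. Vezolainen and O.V. Vasilyev, Phys.\ Fluids
{\bf 25}, 110823 (2013)
\item P. Constantin, C. Foias, O.P. Manley and R. Temam, J.\ Fluid Mech.\
{\bf 150}, 427 (1985); A. Cheskidov and M. Dai, arXiv:1510.00379 (2015);
A. Cheskidov and Q. Peng, arXiv:2407.06474 (2024)
\item J.D. Gibbon and D. Vincenzi, arXiv:2603.19125 (2026)
\item A. Vasseur, ``Higher derivatives estimate for the 3D Navier-Stokes
equation'', arXiv:0904.2422 (2009)
\item J. Yang, ``Vorticity interior trace estimates and higher derivative
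estimates via blow-up method'', arXiv:2308.09350 (2023), Theorem 1.1
\item M.J. Berger and J. Oliger, J.\ Comput.\ Phys.\ {\bf 53}, 484 (1984)
\item S.I. Chernyshenko, P. Constantin, J.C. Robinson and E.S. Titi,
arXiv:math/0607181 (2006)
\item OpenAI, ``Finite time blowup for Navier-Stokes'', manuscript
(September 2026); Z. Lei and X. Ren, arXiv:2611.41379 (2026)
\item M. Frazier and B. Jawerth, Indiana Univ.\ Math.\ J.\ {\bf 34}, 777
(1985)
\item E.B. Davies, Amer.\ J.\ Math.\ {\bf 109}, 319 (1987)
\item G. Crippa and C. De Lellis, J.\ Reine Angew.\ Math.\ {\bf 616}, 15
(2008)
\item K.-T. Chen, Ann.\ Math.\ {\bf 65}, 163 (1957); M. Fliess, Bull.\
Soc.\ Math.\ France {\bf 109}, 3 (1981)
\item L. Greengard and V. Rokhlin, J.\ Comput.\ Phys.\ {\bf 73}, 325
(1987)
\end{enumerate}

\end{document}
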